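\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Kolmogorov and Non-Kolmogorov Turbulence\\ in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
We construct stationary, homogeneous and isotropic solutions of the $d$-dimensional Navier--Stokes equations. The force is white in time, acts on a single shell of wave numbers, does not depend on the viscosity, and couples groups of coordinates in a chain. We prove that the statistics of velocity differences close exactly as $d\to\infty$, with no model for the dissipation or the pressure. The limit $\nu\to0$ is taken afterwards. The differences are Gaussian, there is a dissipation anomaly, and the scaling exponents are $\xi_n=nh$. One force gives $h=1/3$, together with Kolmogorov's dissipation scale and a formula for the Kolmogorov constant. This solution is not the only one: every $h$ in $(0,1/2]$ occurs, with the same normalized force covariance and the same flux law. A uniformly forced chain gives $h=1/2$.

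\newpage

Fournier, Frisch and Rose [1] asked whether turbulence simplifies when the space dimension $d$ is large, and found that its perturbation series does not. Yakhot [2] argued that Kolmogorov scaling nevertheless becomes an exact solution as $d\to\infty$. His argument rests on a conjectured form of the dissipation term, modelled on Polyakov's [3], and leaves open whether other solutions exist. Falkovich, Fouxon and Oz [4] later suggested that the limit has the exponents of Burgers turbulence, which had been studied at $d=\infty$ by the replica method [5]. Simulations, such as those for $d=4$ in [6], are far from the limit. The closest rigorous results are in fixed dimension. They concern scalars in a prescribed rough flow [7], [8], or Navier--Stokes flows driven by forces with arbitrarily fine scales [9], [10]. Here we solve the limit $d\to\infty$ for a family of large-scale forces, without any closure hypothesis. The family contains a Kolmogorov solution and a continuum of others.

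We study
\begin{equation}
\partial_t{\bf v}+{\bf v}\cdot\nabla{\bf v}=-\nabla p+\nu\nabla^2{\bf v}+{\bf f},\qquad \nabla\cdot{\bf v}=0 . \tag{1}
\end{equation}
Let $U$ be the longitudinal velocity difference across a distance $r$, and let ${\cal E}=\nu\langle|\nabla{\bf v}|^2\rangle$. Kolmogorov's flux law in $d$ dimensions reads [2], [4]
\begin{equation}
\langle U^3\rangle=-\frac{12\,{\cal E}r}{d(d+2)} . \tag{2}
\end{equation}
Our forces have unit wave number and ${\cal E}/d\to1$. A typical unit wave vector has a projection of order $d^{-1/2}$ on a given direction, so the correlation length of such a force is $\sqrt d$. We therefore put $r=\rho\sqrt d$ and compute the generating function
\begin{equation}
Z_d(\lambda,\rho)=\langle e^{\lambda U}\rangle \tag{3}
\end{equation}
as $d\to\infty$ at fixed $\rho$, $\nu>0$ and real $\lambda$.

To define the force, fix $0\le\beta<1$ and set
$$h=\frac{1-\beta}2,\qquad \tau_j=j^\beta,\qquad \varepsilon_j=\tau_j^{-3},\qquad L=\lfloor\sqrt{\ln d}\rfloor .$$
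Split the coordinates into blocks $x^1,\dots,x^{L+1}$ of sizes $M_1,\dots,M_{L+1}$. We allow two choices:

(A) $M_2=\dots=M_{L+1}=\lceil\sqrt d\rceil$, and the first block takes the rest;

(B) $\beta=0$, and all the sizes are equal to within one.

\noindent In both cases $M_j\ge\sqrt d$ for large $d$. The last block is not forced. For $j\le L$, component $a$ of block $j$ is driven by
\begin{equation}
f^j_a=\Big(\frac{2\varepsilon_j}{M_{j+1}}\Big)^{1/2}\sum_{b=1}^{M_{j+1}}\Big(\dot W^{j,1}_{ab}\cos x^{j+1}_b+\dot W^{j,2}_{ab}\sin x^{j+1}_b\Big), \tag{4}
\end{equation}
where the $\dot W$ are independent standard white noises. This force is solenoidal. The covariance of $f^j_a$ is $2\varepsilon_j\delta(t-t')F_{j+1}(x-x')$, with
$$F_j(x)=\frac1{M_j}\sum_b\cos x^j_b .$$

We seek a $2\pi$-periodic solution $u=(u^1,\dots,u^{L+1})$ in which $u^{L+1}=0$ and $u^j$ depends only on the blocks $x^i$ with $i>j$. Such a field is solenoidal, and it solves (1) with $p=0$ if
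\begin{equation}
\partial_tu^j+\sum_{i>j}u^i\cdot\nabla_iu^j=\nu\nabla^2u^j+f^j . \tag{5}
\end{equation}
This iterates the familiar two-and-a-half-dimensional ansatz used in [9], [10]. Pressureless Euler flows in high dimension appear in [11].

Equations (5) are solved in the order $j=L,\dots,1$ by means of backward stochastic trajectories (see, for example, [12]):
\begin{equation}
\begin{gathered}
dX(s)=-u(X(s),t-s)\,ds+\sqrt{2\nu}\,dB(s),\qquad X(0)=x,\\
u^j(x,t)=\int_0^\infty E_B\,f^j(X(s),t-s)\,ds .
\end{gathered}\tag{6}
\end{equation}
The integrand involves only $X^{j+1}$. It is determined by the fields $u^{>j}=(u^{j+1},\dots,u^{L+1})$, which are independent of $W^j$. Given these fields, (6) is a Wiener integral. The noise $B^{j+1}_b$ enters $X_b^{j+1}$ additively and does not affect its drift, so
\begin{equation}
\big|E_B\exp\big(iX^{j+1}_b(s)\big)\big|\le e^{-\nu s}. \tag{7}
\end{equation}
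Hence the integral converges. The average in (7) solves an advection--diffusion equation with smooth drift. Parabolic regularity over the last unit of time gives the same decay for its $x$-derivatives, with constants depending on $u^{>j}$. By induction $u$ is a stationary solution, smooth in $x$. It is homogeneous, because a translation only rotates the pairs $(W^{j,1}_{ab},W^{j,2}_{ab})$.

Given $u^{>j}$, the components $u^j_a$ are independent centred Gaussian fields with covariance
\begin{equation}
\langle u^j_a(x,t)u^j_a(x',t')\,|\,u^{>j}\rangle=2\varepsilon_j\int_{-\infty}^{\min(t,t')}E_{B,B'}F_{j+1}\big(X(t-t'')-X'(t'-t'')\big)\,dt'' . \tag{8}
\end{equation}
Here $X$ and $X'$ start from $(x,t)$ and $(x',t')$ and have independent noises. By (7) the conditional variance never exceeds $1/\nu$.

Finally we put ${\bf v}(x,t)=Ou(O^Tx,t)$, where $O$ is an independent, uniformly distributed orthogonal matrix, and we rotate the force in the same way. The result is a stationary, homogeneous and isotropic solution of (1) in $\mathbb R^d$. It\^o's formula gives
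\begin{equation}
{\cal E}=\sum_{j\le L}M_j\varepsilon_j=d\,(1+o(1)). \tag{9}
\end{equation}
The covariance of the rotated force is isotropic, solenoidal and carried by the sphere $|k|=1$. After division by ${\cal E}$ it is therefore the same for every $\beta$. The difference $U$ has the law of $e\cdot[u(x+R,0)-u(x,0)]$, where $e$ is uniform on the unit sphere, $R=\rho\sqrt d\,e$, and $x$ is uniform on the torus.

We now derive the closed equations. The method combines the Gaussian averaging used for random shear flows [13] with the layer-by-layer propagation of covariances used for wide random networks [14]. Write $N(z)=1-e^{-z}$. Starting from $y_{L+1}=2\nu s$ and $z_{L+1}=\rho^2/2$, define
\begin{equation}
y_j(s)=2\nu s+4\varepsilon_j\int_0^s\sigma(s-\sigma)\,e^{-y_{j+1}(\sigma)}d\sigma , \tag{10}
\end{equation}
\begin{equation}
z_j=\frac{\rho^2}2+T_jN(z_{j+1}),\qquad T_j\psi(s)=2\varepsilon_j\int_0^\infty\min(s,\sigma)^2e^{-y_{j+1}(\sigma)}\psi(\sigma)\,d\sigma . \tag{11}
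\end{equation}
Put $g_j(s;\rho)=e^{-y_j(s)-z_j(s)}$, and note that $z_j=0$ when $\rho=0$. Let $X$ and $X'$ start at time $0$ from $x$ and $x+R$, with independent noises. We claim that $F_j(X(s)-X'(s))$ is close to the non-random number $g_j(s;\rho)$. Let $\delta_j$ be the mean absolute difference between them, maximized over $s\ge0$ and over the two separations $\rho$ and $0$.

Condition on $e$, $x$, $u^{>j}$ and the blocks $i>j$ of $B$ and $B'$. This fixes the arguments of $u^j$ along both trajectories. The $M_j$ coordinates of $X^j(s)-X'^j(s)$ are then independent Gaussian variables, with means $-R^j_b$ and common variance
\begin{equation}
V=4\nu s+\int_0^s\!\!\int_0^s\big(C_{XX}+C_{X'X'}-2C_{XX'}\big)\,ds_1ds_2 . \tag{12}
\end{equation}
Here $C_{XX'}(s_1,s_2)$ is the conditional covariance of $u^j_b(X(s_1),-s_1)$ and $u^j_b(X'(s_2),-s_2)$, and the other two terms are defined likewise. So $F_j(X-X')$ has conditional mean $e^{-V/2}F_j(R)$ and conditional variance at most $1/M_j$. Write $e=\zeta/|\zeta|$ with $\zeta$ a standard Gaussian vector. Then $\langle|R_b-\rho\zeta_b|\rangle\le\rho\sqrt{2/d}$, and therefore
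$$\langle|F_j(R)-e^{-\rho^2/2}|\rangle\le M_j^{-1/2}+\rho\sqrt{2/d}.$$

It remains to find $V$. Let $s_*=\max(s_1,s_2)$. By (8), $C_{XX'}$ is $2\varepsilon_j$ times the integral over $\sigma>s_*$ of the conditional mean of $F_{j+1}(\tilde X(\sigma)-\tilde X'(\sigma))$. The path $\tilde X$ follows $X$ up to $s_1$, the path $\tilde X'$ follows $X'$ up to $s_2$, and both continue with fresh noises. This pair has the same law as $(X,X')$. Thus the integrand differs from $g_{j+1}(\sigma;\rho)$ by at most $\delta_{j+1}$ in the mean.

For $C_{XX}$ with $s_1\le s_2$, the two continued paths coincide up to $s_1$ and have independent noises afterwards. By incompressibility, $X(s_1)$ is uniform on the torus and independent of the field. By stationarity, the integrand then differs from $g_{j+1}(\sigma-s_1;0)$ by at most $\delta_{j+1}$ in the mean. The same holds for $C_{X'X'}$.

All these integrands, and their approximations, are bounded by $e^{-2\nu(\sigma-s_*)}$, because of (7) and $y_{j+1}(s)\ge2\nu s$. Cutting the integrals at $\sigma-s_*=\nu^{-1}\ln d$, we obtain
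\begin{equation}
C_{XX'}\simeq2\varepsilon_j\int_{s_*}^\infty g_{j+1}(\sigma;\rho)\,d\sigma,\qquad
C_{XX},\ C_{X'X'}\simeq2\varepsilon_j\int_{|s_1-s_2|}^\infty g_{j+1}(\sigma;0)\,d\sigma , \tag{13}
\end{equation}
each with mean error at most $2\nu^{-1}(\delta_{j+1}\ln d+d^{-2})$. With these values (12) becomes
$$V_0=4\nu s+4\varepsilon_j\int_0^\infty\Big\{\big[s^2-(s-\sigma)_+^2\big]g_{j+1}(\sigma;0)-\min(s,\sigma)^2g_{j+1}(\sigma;\rho)\Big\}d\sigma .$$
Since $s^2-(s-\sigma)_+^2=\min(s,\sigma)^2+2\sigma(s-\sigma)_+$, we have $V_0=2y_j+2z_j-\rho^2$, that is, $g_j=e^{-(V_0+\rho^2)/2}$. Both $V$ and $V_0$ are at least $4\nu s$, so $|e^{-V/2}-e^{-V_0/2}|\le e^{-2\nu s}|V-V_0|$. The exponential absorbs the factor $s^2$ coming from (12), and
$$\delta_j\le C(1+\rho)\,d^{-1/4}+C\nu^{-3}\big(\delta_{j+1}\ln d+d^{-2}\big).$$
For $j=L+1$ the second term is absent. Our choice of $L$ now proves the claim:
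\begin{equation}
\max_j\delta_j\le d^{-1/4}(C_{\nu,\rho}\ln d)^{L+1}=d^{-1/4+o(1)} . \tag{14}
\end{equation}

Let $\hat D_j$ be the conditional variance of $u^j_a(x+R,0)-u^j_a(x,0)$. Taking $s_1=s_2=0$ in (13) gives, with mean errors $d^{-1/4+o(1)}$,
\begin{equation}
\hat D_j\simeq D_j\equiv4\varepsilon_j\int_0^\infty e^{-y_{j+1}}N(z_{j+1})\,ds,\qquad
\langle(u^j_a)^2\rangle\simeq2\varepsilon_j\int_0^\infty e^{-y_{j+1}}ds . \tag{15}
\end{equation}

Next we let the length of the chain grow. For two lengths $L<L'$, the difference $\Delta_j$ of the functions $y_j$ obeys $|\Delta_j(s)|\le4s_0^2\int_0^s|\Delta_{j+1}|$ on $[0,s_0]$, and $|\Delta_{L+1}|\le s_0^3$. Hence $|\Delta_j|\le s_0^3(4s_0^3)^k/k!$ with $k=L+1-j$, and each $y_j$ converges locally uniformly as $L\to\infty$.

For $z_j$ we use an identity that will also determine the exponents. Differentiating (10) and integrating by parts gives
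\begin{equation}
y_j'=2\nu+\chi_j,\qquad \chi_j(s)\equiv4\varepsilon_j\int_0^s\sigma e^{-y_{j+1}(\sigma)}d\sigma=T_j\,y'_{j+1}(s). \tag{16}
\end{equation}
It follows that $2\nu\le y_j'\le2\nu+\nu^{-2}$, and so $T_jy'_{j+1}\le\theta y_j'$ with $\theta=\theta(\nu)<1$. Induction in (11) also gives $0\le z_j\le\rho^2y_j'/(4\nu)$. Let $\omega_j$ be the difference between the upper and lower limits of $z_j$ as $L\to\infty$. Fatou's lemma and $0\le N'\le1$ give $\omega_j\le T_j\omega_{j+1}$. Therefore $\omega_j\le C\theta^ky_j'$ for every $k$, and $\omega_j=0$. From now on $y_j$ and $z_j$ denote the limits. They satisfy (10), (11) and (16) for all $j\ge1$.

Now write $U=\sum_je^j\cdot[u^j(x+R,0)-u^j(x,0)]$ and reveal the blocks in the order $j=L,\dots,1$. Given $e$, $x$ and the blocks already revealed, each term is a centred Gaussian variable of variance $|e^j|^2\hat D_j$. Thus
$$\big\langle e^{\lambda U-\lambda^2\Sigma/2}\big\rangle=1,\qquad \Sigma=\sum_j|e^j|^2\hat D_j\le4/\nu .$$
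In case (A), $|e^1|^2\to1$ in probability. In case (B), $|e^j|^2=1/(L+1)+O(d^{-1/2})$ in the mean, and $D_j$ depends only on $L-j$, so $\Sigma$ is asymptotically a Ces\`aro mean. In both cases $\Sigma$ tends in probability to $\lim_LD_1$. The variable $e^{\lambda U-\lambda^2\Sigma/2}$ has second moment at most $e^{4\lambda^2/\nu}$, so the Schwarz inequality yields
\begin{equation}
\boxed{\ \lim_{d\to\infty}Z_d(\lambda,\rho)=e^{\lambda^2S/2},\qquad S(\rho,\nu)=4\int_0^\infty e^{-y_2}\big(1-e^{-z_2}\big)\,ds .\ } \tag{17}
\end{equation}
The law of $U$ and all its moments converge to those of a Gaussian variable of variance $S$. The same proof, with the projection taken on a random unit vector orthogonal to $e$, gives the same limit for transverse differences.

The scaling of $S$ comes from (16). At $\nu=0$ this identity says that the functions $y_j'$ solve the linearization of (11) without its source. A small separation is thus neither amplified nor damped from one block to the next. The source $\rho^2/2$ accumulates over about $1/\rho$ blocks, until the curvature of $N$ stops it. We now prove this in the limit
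$$\rho\to0,\qquad \nu/\rho^{1+\beta}\to\kappa\in[0,\infty).$$
The inertial range is $\kappa=0$. Only indices $j=O(1/\rho)$ will occur, and for them $\nu\tau_j=O(\rho)$. Below, $c$ and $C$ are positive constants independent of $j$, $\rho$ and $\nu$.

We begin with bounds that need only $\nu\tau_{j+2}\le1$. By (10), $y_{j+1}\le3$ on $[0,\tau_j]$. Put $m_j(s)=\min(s/\tau_j,1)^2$. Then (16) gives $\chi_j\ge cm_j/\tau_j$, and hence $y_j\ge c(s/\tau_j-1)$. Inserting the latter bound for $j+1$ into (16), and using $\tau_{j+1}\le2\tau_j$, we get
\begin{equation}
c\,m_j/\tau_j\le\chi_j\le C\,m_j/\tau_j,\qquad e^{-y_j(s)}\le Ce^{-cs/\tau_j}. \tag{18}
\end{equation}
In particular, $\lim_d\langle|{\bf v}|^2\rangle/d=2\int_0^\infty e^{-y_2}ds$ stays between two positive constants as $\nu\to0$, while ${\cal E}/d\to1$. So ${\cal E}$ is of order $v_{rms}^3$ divided by the correlation length $\sqrt d$, uniformly in $\nu$. This is the dissipation anomaly.

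Let $Q_j\psi=T_j\psi/\chi_j$, and let $k_j(s,\sigma)$ be its kernel. By continuity, $k_j(0,\sigma)=e^{-y_{j+1}(\sigma)}$. From (18) and
$$\tau_j^2m_j(s)m_j(\sigma)\le\min(s,\sigma)^2\le m_j(s)(\tau_j^2+\sigma^2)$$
we find, for all $s\ge0$,
\begin{equation}
k_j(s,\sigma)\le Ce^{-c\sigma/\tau_j},\qquad k_j(s,\sigma)\ge c\quad\mbox{if}\ \ \tau_j/2\le\sigma\le\tau_j . \tag{19}
\end{equation}
By (16), $P_j\psi=Q_j(y'_{j+1}\psi)$ is a Markov operator. Its kernel is at least $c/\tau_j$ on $[\tau_j/2,\tau_j]$. By Doeblin's argument it contracts the oscillation of functions, and the total variation distance between probability measures, by a factor $1-c$. Equations (11) and (17) take the form
\begin{equation}
z_j=\rho^2/2+\alpha_j\chi_j,\qquad \alpha_j=Q_jN(z_{j+1}),\qquad S=4\alpha_1(0). \tag{20}
\end{equation}

We need an upper bound for $a_j=\sup\alpha_j$. Since $N\le1$, we have $a_j\le C\tau_j$, so $a_j\chi_j\le C$. For $0\le w\le C$ one has $N(\rho^2/2+w)\le\rho^2/2+w-cw^2$. Together with $Q_j\chi_{j+1}\le1$, (18) and (19), this gives
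\begin{equation}
a_j\le a_{j+1}+C\rho^2\tau_j-c\,a_{j+1}^2/\tau_j . \tag{21}
\end{equation}
Let $n=\lceil1/\rho\rceil$ and $j\ge n$. For $j\le i\le j+n$ we have $\tau_j\le\tau_i\le2\tau_j$. The numbers $\hat a_i=a_i/\tau_j$ therefore satisfy $\hat a_i\le\hat a_{i+1}+C_1\rho^2-c_1\hat a_{i+1}^2$. If one of them is at most $\rho\sqrt{2C_1/c_1}$, then $\hat a_j\le\rho\sqrt{2C_1/c_1}+C_1\rho^2n$. Otherwise $\hat a_i\le\hat a_{i+1}-c_1\hat a_{i+1}^2/2$ at each of the $n$ steps. Then $1/\hat a_i\ge1/\hat a_{i+1}+c_1/2$, and $\hat a_j\le2\rho/c_1$. For $j<n$ we sum (21) from $j$ to $n$ and drop the negative terms. In all cases
\begin{equation}
a_j\le C\rho\,\max(j,1/\rho)^\beta . \tag{22}
\end{equation}

Now rewrite (20), without approximation, as
\begin{equation}
\alpha_j=P_j\alpha_{j+1}+\gamma_j,\qquad \gamma_j=Q_j\big[\rho^2/2-2\nu\alpha_{j+1}-z_{j+1}+N(z_{j+1})\big]. \tag{23}
\end{equation}
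Put $q=\rho j$. On any bounded range of $q$, the bounds (18), (19), (22) and $0\le z-N(z)\le z^2/2$ give
\begin{equation}
|\gamma_j|\le C\rho^{2-\beta}(q^\beta+q^{-\beta}). \tag{24}
\end{equation}
Let $\mu_1$ be the unit mass at $s=0$, let $\mu_{j+1}=\mu_jP_j$, and let $A_j=\mu_j(\alpha_j)$ be the average of $\alpha_j$. Then $A_1=S/4$ and $A_j-A_{j+1}=\mu_j(\gamma_j)$. Define $H_\rho(q)$ by linear interpolation of the values $4\rho^{\beta-1}A_j$, taking it constant on $[0,\rho]$. Since $q^{-\beta}$ is integrable at $0$, (22) and (24) show that these functions are bounded and equicontinuous on bounded intervals. Let $H\ge0$ be any limit point.

To identify $H$, keep $q$ in a compact subset of $(0,\infty)$. By (23),
$${\rm osc}\,\alpha_j\le(1-c)\,{\rm osc}\,\alpha_{j+1}+2\sup|\gamma_j| .$$
Iterating from the index $2j$ gives ${\rm osc}\,\alpha_j=O(\rho^{2-\beta})$. Therefore $z_{j+1}=A_{j+1}\chi_{j+1}+O(\rho^2)=O(\rho)$, uniformly in $s$, and
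\begin{equation}
A_j-A_{j+1}=\Big(\frac{\rho^2}2-2\nu A_{j+1}\Big)\mu_j(Q_j1)-\frac{A_{j+1}^2}2\,\mu_j(Q_j\chi_{j+1}^2)+O(\rho^{3-\beta}). \tag{25}
\end{equation}
The two coefficients are determined by a function $Y$ that contains no parameters:
\begin{equation}
Y''=4te^{-Y},\quad Y(0)=Y'(0)=0;\qquad I_k=\int_0^\infty (Y')^ke^{-Y}dt . \tag{26}
\end{equation}
Here $Y'$ is increasing and bounded, the $I_k$ are finite, and $I_1=1$.

Indeed, by (10) the functions $Y_j(t)=y_j(\tau_jt)$ satisfy
$$Y_j(t)=2\nu\tau_jt+4\int_0^tt'(t-t')\exp\big[-Y_{j+1}(t'\tau_j/\tau_{j+1})\big]dt' ,$$
where $\nu\tau_j\to0$ and $\tau_j/\tau_{j+1}\to1$. Subtract the integral form of (26) and iterate $k$ times. On $[0,t_0]$ this gives $|Y_j-Y|\le o(1)+C(4t_0^3)^k/k!$ for each $k$, so $Y_j\to Y$ locally uniformly. By (16), (18) and dominated convergence, $\tau_j\chi_j(\tau_jt)/Y'(t)\to1$ uniformly in $t$. In the variable $t$, the kernels of $Q_j/\tau_j$ and $P_j$ thus converge in $L^1$, uniformly in their first argument, to those of
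$$Q\psi(t)=\frac2{Y'(t)}\int_0^\infty\min(t,t')^2e^{-Y(t')}\psi(t')\,dt',\qquad P\psi=Q(Y'\psi).$$
Let $\pi$ be the probability measure $(Y')^2e^{-Y}dt/I_2$. The symmetry of $\min(t,t')$ and the identity $QY'=1$ give
$$\pi(Q\psi)=I_2^{-1}\int_0^\infty Y'e^{-Y}\psi\,dt .$$
In particular $\pi$ is invariant under $P$. Since $\mu_j=\mu_{j-k}P_{j-k}\cdots P_{j-1}$, the rescaled $\mu_j$ is within $(1-c)^k+o(1)$ of $\pi$ in total variation, for each $k$. Consequently
\begin{equation}
\mu_j(Q_j1)/\tau_j\to1/I_2,\qquad \tau_j\,\mu_j(Q_j\chi_{j+1}^2)\to I_3/I_2 . \tag{27}
\end{equation}

Summing (25) and using (27), we find that $H$ solves the Riccati equation
\begin{equation}
-\frac{I_2}2\,H'=q^\beta(1-\kappa H)-\frac{I_3}{16}\,q^{-\beta}H^2,\qquad 0<q<\infty . \tag{28}
\end{equation}
This equation has only one nonnegative solution on the whole half-line. The positive difference $\Delta$ of two such solutions would obey $\Delta'\ge cq^{-\beta}\Delta^2$, and would blow up at finite $q$ because $\beta<1$. So all limit points coincide. Writing $\Psi_h(\kappa)=H(0)$, we have proved that
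\begin{equation}
\boxed{\ S(\rho,\nu)/\rho^{2h}\to\Psi_h(\kappa)\quad\mbox{as}\quad\rho\to0,\ \ \nu/\rho^{2-2h}\to\kappa .\ } \tag{29}
\end{equation}

For $\kappa=0$ the solution is a ratio of modified Bessel functions,
$$H=\frac{4q^\beta}{\sqrt{I_3}}\,\frac{K_{1-h}(w)}{K_h(w)},\qquad w=\frac{\sqrt{I_3}}{2I_2}\,q ,$$
as one checks from $(w^aK_a)'=-w^aK_{1-a}$ with $a=h$ and $a=1-h$. Letting $q\to0$ gives
\begin{equation}
C_h\equiv\Psi_h(0)=4^{2-2h}\,I_2^{1-2h}\,I_3^{h-1}\,\frac{\Gamma(1-h)}{\Gamma(h)} . \tag{30}
\end{equation}
By (17), the inertial-range moments of every order $n>0$ are
\begin{equation}
\lim_{d\to\infty}\langle|U|^n\rangle\sim\frac{\Gamma\big(\frac{n+1}2\big)}{\Gamma\big(\frac12\big)}\,(2C_h)^{n/2}\rho^{\,\xi_n},\qquad \xi_n=nh . \tag{31}
\end{equation}

Two cases deserve attention. For $\varepsilon_j=1/j$ we have $h=1/3$. Restoring the dissipation per component $\varepsilon={\cal E}/d$ by dimensional analysis, we obtain
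\begin{equation}
\begin{gathered}
S\sim(\varepsilon\rho)^{2/3}\,\Psi_{1/3}\big((\eta/\rho)^{4/3}\big),\qquad \eta=(\nu^3/\varepsilon)^{1/4},\\
\xi_n=\frac n3,\qquad C_{1/3}=\Big(\frac{256\,I_2}{I_3^2}\Big)^{1/3}\frac{\Gamma(2/3)}{\Gamma(1/3)} .
\end{gathered}\tag{32}
\end{equation}
The forcing wave number has dropped out. This solution has Kolmogorov's similarity form both in the inertial range and across the dissipation scale.

For $\varepsilon_j=1$ we have $h=1/2$. This includes case (B), in which all blocks are alike except at the ends of the chain. The solution of (28) is now constant, and
\begin{equation}
\frac{I_3}{16}\,S^2+\nu S=\rho^2\,(1+o(1)),\qquad \xi_n=\frac n2 . \tag{33}
\end{equation}
The second moment is linear in $r$, as in Burgers turbulence, but there is no intermittency. These exponents are neither those proposed in [2] nor those proposed in [4].

It may seem that $h\ne1/3$ contradicts (2). In fact all our solutions obey the flux law. Let $\Delta{\bf v}$ be the full velocity difference, $G=\langle|\Delta{\bf v}|^2\rangle$ and $J=\langle U|\Delta{\bf v}|^2\rangle$. The stationary K\'arm\'an--Howarth--Monin equation and the isotropic relation between third moments (see [15], and [2], [4] for general $d$) give
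\begin{equation}
J=-\frac{4{\cal E}r}d\big(1+O(\rho^2)\big)+2\nu\,\partial_rG,\qquad r^{-d}\partial_r\big(r^{d+1}\langle U^3\rangle\big)=3J . \tag{34}
\end{equation}
The factor $1+O(\rho^2)$ is the average of $\cos(k\cdot x)$ over the ball $|x|\le r$, with $|k|=1$. By isotropy and the Schwarz inequality, $|\partial_rG|\le2(G{\cal E}/\nu d)^{1/2}$. For small $\nu$ and large $d$ we also have $G\le4\langle|{\bf v}|^2\rangle\le Cd$. The viscous term in (34) is therefore $O(\sqrt{\nu d})$, and integration gives
\begin{equation}
\sqrt d\,\langle U^3\rangle=-12\rho\,\big(1+O(\rho^2)\big)+O(\sqrt\nu)+o(1),\qquad d\to\infty . \tag{35}
\end{equation}
This is (2). The flux is carried by a skewness of order $d^{-1/2}$, which is absent from the limiting distribution.

This explains the relation to [2]. In the inertial range our limiting density $P(U,r)$ satisfies $\partial_U(UP)+\gamma r\partial_rP=0$, which is the leading-order equation obtained there, with $\gamma=1/h$. In [2] the value $\gamma=3$ is the one that makes the third moment linear in $r$. Here the third moment vanishes at leading order, and every $\gamma\ge2$ occurs.

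In summary, for the forces (4) the limit $d\to\infty$ of the two-point velocity difference is given by (17), and its scaling by (29)--(31). Kolmogorov scaling is an exact solution of the Navier--Stokes equations in this limit, with no conjecture on the dissipation anomaly. It is not the only solution. Isotropy, the covariance of the force and the flux law together do not determine the exponents.

The result has two limitations. First, we send $d\to\infty$ before $\nu\to0$, whereas [2] starts from the inviscid limit at finite $d$. We make no claim about that order of limits. At fixed $d$ the energy of block $L$ grows like $1/\nu$. Also, for $h>1/3$, the flux law and $|\langle U^3\rangle|\le\langle|U|^3\rangle$ show that (31) could not extend below $\rho\sim d^{-1/(6h-2)}$ at finite $d$. Second, the force is special: it is Gaussian only for a given orientation $O$, and its chain structure makes the pressure vanish. For a fully isotropic Gaussian force all components play the same role, as they do in case (B). We conjecture that (33) describes that problem too, but we have not proved it.

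\bigskip
\noindent{\bf references}\\
1. J.-D. Fournier, U. Frisch and H. A. Rose, J. Phys. A {\bf 11}, 187 (1978)\\
2. V. Yakhot, ``Strong turbulence in d-dimensions'', arXiv:chao-dyn/9805027 (1998)\\
3. A. M. Polyakov, Phys. Rev. E {\bf 52}, 6183 (1995)\\
4. G. Falkovich, I. Fouxon and Y. Oz, J. Fluid Mech. {\bf 644}, 465 (2010); arXiv:0909.3404\\
5. J.-P. Bouchaud, M. M\'ezard and G. Parisi, Phys. Rev. E {\bf 52}, 3656 (1995)\\
6. T. Gotoh et al., Phys. Rev. E {\bf 75}, 016310 (2007)\\
7. K. Rowan, arXiv:2512.02853 (2025)\\
8. C. De Lellis, arXiv:2611.07076 (2026)\\
9. E. Bru\`e and C. De Lellis, Commun. Math. Phys. {\bf 400}, 1507 (2023)\\
10. A. Cheskidov and Q. Peng, arXiv:2512.24568\\
11. T. D. Drivas and T. M. Elgindi, EMS Surv. Math. Sci. {\bf 10}, 1 (2023)\\
12. T. D. Drivas and G. L. Eyink, J. Fluid Mech. {\bf 829}, 153 (2017)\\
13. M. Avellaneda and A. J. Majda, Commun. Math. Phys. {\bf 131}, 381 (1990)\\
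14. B. Poole, S. Lahiri, M. Raghu, J. Sohl-Dickstein and S. Ganguli, Adv. Neural Inf. Process. Syst. {\bf 29} (2016)\\
15. A. S. Monin and A. M. Yaglom, ``Statistical Fluid Mechanics'', vol. 2, MIT Press, Cambridge, MA (1975)

\end{document}
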